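\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\fx}{\mathfrak x}
\newcommand{\hx}{\widehat{\mathfrak x}}
\newcommand{\hq}{\widehat q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S_{rev}}

\begin{document}

\title{\bf A short construction of normal form coordinates\\ for the KdV equation near finite gap potentials}
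\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Kappeler and Montalto proved that near any compact family of finite gap tori, the KdV equation has canonical coordinates which admit pseudodifferential expansions and put the Hamiltonian in normal form up to order three. We give a short proof of their theorem, including the tame estimates and the reversibility. The Moser flow of the original proof is replaced by one fixed point equation in finite dimensions. The same equation gives a closed formula for the transformed Hamiltonian.

\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to simplify the proof of the theorem of Kappeler and Montalto \cite{KM} on coordinates near the finite gap solutions of the KdV equation
\begin{equation}\label{kdv}
\partial_t u=-\partial_x^3u+6u\partial_xu=\partial_x\nabla H^{kdv}(u),\qquad
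H^{kdv}(u)=\int_0^1\big(\tfrac12u_x^2+u^3\big)dx,
\end{equation}
on $\T=\R/\Z$. We begin with the notation needed for the statement.

Put $e_n=e^{2\pi\ii nx}$ and $\langle n\rangle=\max(1,|n|)$. The Sobolev space $H^s$ carries the norm $\|\sum u_ne_n\|_s^2=\sum\langle n\rangle^{2s}|u_n|^2$, the subspace $H^s_0$ consists of the functions of mean zero, and $L^2_0=H^0_0$. A real space and its complexification are denoted by the same symbol. Unless stated otherwise, $s\ge0$ is an arbitrary integer. Gradients and transposes refer to the bilinear form $\langle u,v\rangle=\int_0^1uv\,dx$. For $k\ge1$ let $\partial_x^{-k}e_n=(2\pi\ii n)^{-k}e_n$ if $n\neq0$, and $\partial_x^{-k}1=0$. A map is canonical if it preserves the symplectic form
$$
\Lambda[u,v]=\langle\partial_x^{-1}u,v\rangle,\qquad u,v\in L^2_0 .
$$

Let $z_n(q)$, $n\ne0$, be the complex Birkhoff coordinates of $q\in L^2_0$ constructed in \cite{KP}. In terms of actions and angles,
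\begin{equation}\label{aa}
z_{\pm n}=\sqrt{2\pi nI_n}\,e^{\mp\ii\theta_n},\qquad n\ge1 .
\end{equation}
{\em We identify a sequence $(z_n)_{n\neq0}$ with the function $\sum z_ne_n$}, so the Fourier transforms in the formulas of \cite{KM} do not appear here. The inverse $\Psi^{kdv}$ of the Birkhoff map is then a canonical, real analytic diffeomorphism of each $H_0^s$, and $H^{kdv}\circ\Psi^{kdv}$ is a function $\mathcal H^{kdv}(I)$ of the actions. We write $\Omega_n^{kdv}=(2\pi n)^{-1}\partial_{I_n}\mathcal H^{kdv}$.

Fix a finite set $S_+\subset\N=\Z_{\geq 1}$, and let $S=S_+\cup(-S_+)$ and $S_+^\bot=\N\setminus S_+$. Splitting the modes into $S$ and the rest gives $H^s_0=h_S\oplus h^s_\bot$ and $z=z_S+z_\bot$. The orthogonal projections of $L^2$ onto $h_S$ and $h_\bot^0$ are $\Pi_S$ and $\Pi_\bot$. By \eqref{aa}, the set $\{z_S\in h_S: z_j\ne0\ \forall j\in S\}$ is identified with $\mathcal M_S^o=(\R/2\pi\Z)^{S_+}\times\R_{>0}^{S_+}$. In the variables $\fx=(\theta_S,I_S,z_\bot)$ the form $\Lambda$ corresponds to the brackets $\{I_n,\theta_n\}=1$ and $\{z_n,z_{-n}\}=2\pi\ii n$. In the theorems below, derivatives are taken in these variables, with tangent space $E_s=\R^{S_+}\times\R^{S_+}\times h^s_\bot$. For $\cV\subset\mathcal M_S^o\times h^0_\bot$ we put $\cV^s=\cV\cap(\mathcal M_S^o\times h^s_\bot)$. Finally, $\mathcal B(\cdot,\cdot)$ denotes bounded operators, and $T_c$ is paramultiplication by $c$ (see Appendix \ref{app:calculus}).

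\begin{theorem}\label{main}
Let $\cK=(\R/2\pi\Z)^{S_+}\times\cK_1$ with $\cK_1\subset\R^{S_+}_{>0}$ compact. On some bounded open neighbourhood $\cV$ of $\cK\times\{0\}$ in $\mathcal M_S^o\times h^0_\bot$ there is a canonical map $\Psi:\cV\to L^2_0$ which equals $\Psi^{kdv}$ for $z_\bot=0$ and restricts, for every $s$, to a real analytic diffeomorphism of $\cV^s$ onto an open subset of $H^s_0$. For every $N\ge1$ it has the following properties.
\begin{description}
\item[(AE1)] There are maps $a_k^\Psi:\cV\to H^s$ and $\cR_N^\Psi:\cV^s\to H^{s+N+1}$, real analytic for every $s$, such that $\cR_N^\Psi(\theta_S,I_S,0)=0$ and
$$
\Psi(\fx)=\Psi^{kdv}(\theta_S,I_S,0)+z_\bot+\sum_{k=1}^Na_k^\Psi(\fx)\,\partial_x^{-k}z_\bot+\cR^\Psi_N(\fx).
$$
\item[(AE2)] For $\fx\in\cV$, the operators $d\Psi(\fx):E_1\to H^1_0$ and $d\Psi(\fx)^t:H^1_0\to E_1$ are bounded, and
$$
d\Psi(\fx)^t[\hq]=\Big(0,0,\Pi_\bot\Big(\hq+\sum_{k=1}^Na_k^{d\Psi^t}(\fx)\,\partial_x^{-k}\hq+\sum_{k=1}^N\cA_k^{d\Psi^t}(\fx)[\hq]\,\partial_x^{-k}z_\bot\Big)\Big)+\cR_N^{d\Psi^t}(\fx)[\hq].
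$$
Here $a_1^{d\Psi^t}=-a_1^\Psi$, and for every $s$ the following maps are real analytic:
$$
a_k^{d\Psi^t}:\cV\to H^s,\qquad \cA_k^{d\Psi^t}:\cV\to\mathcal B(L^2_0,H^s),\qquad \cR_N^{d\Psi^t}:\cV^s\to\mathcal B(H^s_0,E_{s+N+1}).
$$
\item[(AE3)] On $\cV^1$, the Hamiltonian $\mathcal H=H^{kdv}\circ\Psi$ equals
$$
\mathcal H(\fx)=\mathcal H^{kdv}(I_S,0)+\sum_{n\in S_+^\bot}\Omega_n^{kdv}(I_S,0)z_nz_{-n}+\cP(\fx),
$$
where $\cP$ is real analytic and $\cP=O(\|z_\bot\|_1\|z_\bot\|_0^2)$. With $\sigma_N=N+2$, there are maps $a_k^{\nabla\cP}:\cV^{s+\sigma_N}\to H^s$ and $\cR_N^{\nabla\cP}:\cV^{s\vee\sigma_N}\to E_{s+N+1}$, real analytic for every $s$, such that
$$
\nabla\cP(\fx)=\Big(0,0,\Pi_\bot\sum_{k=0}^NT_{a_k^{\nabla\cP}(\fx)}\partial_x^{-k}z_\bot\Big)+\cR_N^{\nabla\cP}(\fx).
$$
\end{description}
\end{theorem}

The reversible structure is the reflection $(S_{rev}u)(x)=u(-x)$. On sequences it exchanges $z_n$ and $z_{-n}$, so in the variables $\fx$ it reads $\cS\fx=(-\theta_S,I_S,S_{rev}z_\bot)$.

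\medskip\noindent
{\bf Addendum to Theorem \ref{main}.}
{\em The set $\cV$ and the functions $H^{kdv}$, $\mathcal H$, $\cP$ are invariant under the reflection. The maps $\Psi^{kdv}$, $\Psi$, $\cR_N^\Psi$, $\cR_N^{\nabla\cP}$ and $(\fx,\hq)\mapsto\cR_N^{d\Psi^t}(\fx)[\hq]$ commute with it. The coefficients $a_k$ of all three expansions, and $\cA_k=\cA_k^{d\Psi^t}$, satisfy}
$$
a_k(\cS\fx)=(-1)^kS_{rev}a_k(\fx),\qquad \cA_k(\cS\fx)[S_{rev}\hq]=(-1)^kS_{rev}\big(\cA_k(\fx)[\hq]\big).
$$

For the tame estimates we abbreviate $d^lf(\fx)[\hx_1,\dots,\hx_l]$ by $d^lf$ and set
$$
\Gamma_\sigma=\prod_{j=1}^l\|\hx_j\|_\sigma,\qquad
\Gamma_{s,\sigma}=\sum_{j=1}^l\|\hx_j\|_s\prod_{i\ne j}\|\hx_i\|_\sigma+\|z_\bot\|_s\,\Gamma_\sigma .
$$

\begin{theorem}\label{tame}
Let $N,l\ge1$. The following estimates hold on the domains given in Theorem \ref{main}, with constants independent of $\fx$, $\hx_j$ and $\hq$.
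\begin{description}
\item[(Est1)] $\|a_k^\Psi\|_s\lesssim1$, \ $\|d^la_k^\Psi\|_s\lesssim\Gamma_0$, \ $\|\cR_N^\Psi\|_{s+N+1}\lesssim\|z_\bot\|_s$, \ $\|d^l\cR_N^\Psi\|_{s+N+1}\lesssim\Gamma_{s,0}$.
\item[(Est2)] $\|a_k^{d\Psi^t}\|_s\lesssim1$, \ $\|d^la_k^{d\Psi^t}\|_s\lesssim\Gamma_0$, \ $\|\cA_k^{d\Psi^t}[\hq]\|_s\lesssim\|\hq\|_0$, \ $\|d^l(\cA_k^{d\Psi^t}[\hq])\|_s\lesssim\|\hq\|_0\Gamma_0$, and
$$
\|\cR_N^{d\Psi^t}[\hq]\|_{s+N+1}\lesssim\|\hq\|_s+\|z_\bot\|_s\|\hq\|_0,\qquad
\|d^l(\cR_N^{d\Psi^t}[\hq])\|_{s+N+1}\lesssim\|\hq\|_s\Gamma_0+\|\hq\|_0\Gamma_{s,0}.
$$
\item[(Est3)] If $\sigma=\sigma_N$ and $\|z_\bot\|_\sigma\le1$, then $\|a_k^{\nabla\cP}\|_s\lesssim\|z_\bot\|_{s+\sigma}$, \ $\|d^la_k^{\nabla\cP}\|_s\lesssim\Gamma_{s+\sigma,\sigma}$, and
\begin{gather*}
\|\cR_N^{\nabla\cP}\|_{s+N+1}\lesssim\|z_\bot\|_\sigma\|z_\bot\|_{s\vee\sigma},\qquad
\|d^l\cR_N^{\nabla\cP}\|_{s+N+1}\lesssim\Gamma_{s\vee\sigma,\sigma},\\
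\|d\cR_N^{\nabla\cP}[\hx]\|_{s+N+1}\lesssim\|z_\bot\|_\sigma\|\hx\|_{s\vee\sigma}+\|z_\bot\|_{s\vee\sigma}\|\hx\|_\sigma .
\end{gather*}
\end{description}
\end{theorem}

These statements contain Theorem 1.1, its Addendum and Theorem 1.2 of \cite{KM}. There the value of $\sigma_N$ is not specified, and the low norm in (Est2) is $\|\cdot\|_1$.

\medskip\noindent
{\em Applications:} Coordinates with these properties underlie the KAM theorem of Berti, Kappeler and Montalto for quasi-linear perturbations of \eqref{kdv} \cite{BKM}, and the long time stability theorem of \cite{KM2}.

\medskip\noindent
{\em Outline of the construction:} The proof in \cite{KM} follows a scheme of Kuksin \cite{K}, which builds on work of Krichever (see \cite{Kr}). The map $\Psi^{kdv}$ is linearized in $z_\bot$, and the result is made canonical by a Moser--Weinstein flow. One then has to expand the inverse of the perturbed symplectic form, construct a parametrix for the flow, and carry each term of the Hamiltonian through it. The same scheme is used for the Benjamin--Ono equation in \cite{KM3}, and we know of no other proof of Theorem \ref{main}.

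We also start from the linearization of $F=\Psi^{kdv}$, but shift both the base point and the increment by the same vector $b\in h_S$:
\begin{equation}\label{idea}
\begin{gathered}
\Psi(z)=F(\zeta)+dF(\zeta)[v],\qquad \zeta=z_S+b,\qquad v=z_\bot+b,\\
b=\tfrac14\,\Pi_S\,dF(\zeta)^{-1}d^2F(\zeta)[v,v].
\end{gathered}
\end{equation}
The second line is a finite dimensional fixed point equation for $b$. A direct computation shows that it makes $\Psi$ exactly canonical. The expansion of $\Psi$ is then just the expansion of the linear operator $dF(\zeta)$. Since $H^{kdv}$ is a cubic polynomial, \eqref{idea} also gives a closed formula for $\cP$, see \eqref{P}. The expansion of $dF(\zeta)$ is a Taylor series in $1/n$, obtained from the exact Floquet solutions of a finite gap potential. All estimates of derivatives follow from Cauchy's inequality.

\medskip\noindent
{\em Comments:} No result of \cite{KM} is used. About KdV we assume only the facts from the book \cite{KP} listed in Appendix \ref{app:birkhoff}. Our map agrees with the one of \cite{KM} to first order along $z_\bot=0$; we do not claim that the two are equal.

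Several ideas come from earlier work. The point $\zeta$ is the midpoint of $z_S$ and $\Pi_S(\zeta+v)$, and describing canonical maps by midpoints is the idea of Poincar\'e's generating function, see \cite{W}. Generating functions were used near symplectic slow manifolds of infinite dimensional systems by Kristiansen and Wulff \cite{KW}. The pseudodifferential nature of $dF(\zeta)$ was established in \cite{KM}. In reproving it we use a classical formula for Floquet solutions, which goes back to Hermite and Drach (see \cite{DN} for finite gap potentials). The reduction of the phase $\beta_n$ to a finite linear system in Appendix \ref{app:floquet}, and the argument of Appendix \ref{app:rev}, follow Appendices C and D of \cite{KM}. Appendix \ref{app:calculus} is standard calculus (cf.\ \cite{M}), proved in the form needed here.

\medskip\noindent
{\em Organization:} Section \ref{sec:D} treats the operator $dF(\zeta)$, Section \ref{sec:Psi} the map $\Psi$, and Section \ref{sec:H} the Hamiltonian. The proofs of the theorems are completed in Section \ref{sec:summary}. The appendices contain the spectral theory and the operator calculus.

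\section{The map $d\Psi^{kdv}$ at finite gap potentials}\label{sec:D}

Until Section \ref{sec:summary} we work in the linear variables $z=z_S+z_\bot$ and regard $\cK$ as a subset of $h_S$. Write $F=\Psi^{kdv}$. For $\zeta\in h_S$ let $D=D(\zeta)=dF(\zeta)$, extended to constants by $D1=1$, and let $\partial_j=\partial/\partial\zeta_j$ for $j\in S$. Let $U_r$ be the set of complex $\zeta$ at $L^2$-distance less than $r$ from $\cK$. It is invariant under translation, reflection and complex conjugation. It is a union of balls with real centres, so identities between holomorphic maps on $U_r$ need only be checked at real points.

Let $W$ be an open subset of a complex Banach space and $m\in\Z$. A family of operators $A$ parametrized by $W$ belongs to $OP^m(W)$ if there are coefficients $c_k$, $k\ge-m$, such that
$$
c_k:W\to H^s\qquad\text{and}\qquad A-\sum_{k=-m}^Nc_k\partial_x^{-k}:W\to\mathcal B(H^s,H^{s+N+1})
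$$
are bounded and holomorphic for all $s\in\Z$ and $N\ge0$. Products and transposes obey the usual rules (Lemma \ref{pdo}). By Cauchy's inequality, the $\zeta$-derivatives of a family in $OP^m(U_r)$ belong to $OP^m(U_{r'})$ for $r'<r$.

Let $u^x=u(\cdot+x)$. By (B1) of Appendix \ref{app:birkhoff}, $F$ is canonical and preserves $\frac12\|u\|_0^2$, whose Hamiltonian flow is the translation. Hence $F(z^x)=F(z)^x$. Evaluating this identity and its differential at the origin of $\T$ gives
\begin{equation}\label{symbol}
F(\zeta)(x)=w_0(\zeta^x),\qquad (D(\zeta)e_n)(x)=w_n(\zeta^x)\,e_n(x)\quad(n\ne0),
\end{equation}
where $w_0(\zeta)=F(\zeta)(0)$ and $w_n(\zeta)=(D(\zeta)e_n)(0)$ are analytic functions on $h_S$.

\begin{theorem}\label{D}
For small $r>0$, the map $F:U_r\to H^s$ is bounded and holomorphic for every $s$, and $D-\Id\in OP^{-1}(U_r)$.
\end{theorem}

\begin{proof}
By Proposition \ref{floquet}, $w_n(\zeta)=w(\zeta,1/n)$ for $|n|\ge n_0$, where $w$ is bounded and holomorphic on $U_{2r}\times\{|\e|<2/n_0\}$ and $w(\zeta,0)=1$. Decrease $r$ so that the finitely many other $w_n$ are bounded and holomorphic on $U_{2r}$ too. Taylor's formula in $\e$ gives
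$$
w_n(\zeta)=1+\sum_{k=1}^N\frac{c_k(\zeta)}{(2\pi\ii n)^k}+\frac{\widetilde w_n(\zeta)}{n^{N+1}},\qquad n\ne0,
$$
with $c_k$ and $\widetilde w_n$ holomorphic and bounded on $U_{2r}$, uniformly in $n$. By Cauchy's inequality, every $x$-derivative of $w_0(\zeta^x)$, $c_k(\zeta^x)$ and $\widetilde w_n(\zeta^x)$ is bounded on $U_r\times\T$, uniformly in $n$. Thus the $(m,n)$ matrix element of $D-\Id-\sum_{k\leq N} c_k(\zeta^x)\partial_x^{-k}$ is holomorphic and is $O(\langle m-n\rangle^{-M}\langle n\rangle^{-N-1})$ for every $M$. By Young's inequality this family is bounded, and hence holomorphic, in $\mathcal B(H^s,H^{s+N+1})$ for all $s\in\Z$.
\end{proof}

We fix $U=U_r$ with $r$ so small that Theorem \ref{D} holds on $U_{2r}$ and the real points of $U_{2r}$ lie in $\mathcal M_S^o$. In particular, $\partial_jD\in OP^{-1}(U)$.

\begin{lemma}\label{Q}
The trilinear form $Q(\zeta)[u_1,u_2,u_3]=\Lambda\big[D(\zeta)u_1,d^2F(\zeta)[u_2,u_3]\big]$ on $L^2_0$ is symmetric in all its arguments. For $j\in S$,
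$$
Q[u_1,u_2,e_j]=\langle u_1,B_ju_2\rangle,\qquad B_j:=-D^t\partial_x^{-1}\partial_jD\in OP^{-2}(U).
$$
\end{lemma}

\begin{proof}
Symmetry in $u_2,u_3$ is clear. Differentiating $\Lambda[dF\,u_1,dF\,u_2]=\Lambda[u_1,u_2]$ in the direction $u_3$ gives symmetry in $u_1,u_2$. The formula follows from $d^2F[u_2,e_j]=(\partial_jD)u_2$.
\end{proof}

\section{The map $\Psi$}\label{sec:Psi}

Given $z$ and $b\in h_S$, we always write $\zeta=z_S+b$ and $v=z_\bot+b$, and we evaluate $D$, $Q$, $B_j$ at $\zeta$. By Lemma \ref{Q}, the equation for $b$ in \eqref{idea} says that
\begin{equation}\label{b}
Q[v,v,\widehat\zeta\,]=4\Lambda[\widehat\zeta,b]\qquad\text{for all }\widehat\zeta\in h_S .
\end{equation}
Taking $\widehat\zeta=e_j$, we write it as
\begin{equation}\label{G}
b=G(z,b),\qquad G_{-j}(z,b)=\tfrac{\pi\ii j}{2}\langle B_jv,v\rangle,\quad j\in S .
\end{equation}
We solve it on the complex domain $\cW=\{z: z_S\in U_\eta,\ \|z_\bot\|_0<\eta\}$, where $0<\eta<\min(1,r/2)$. The symbol $O_2$ stands for a map on $\cW$ which, for every $s$, is holomorphic into $H^s$ with norm $\lesssim_s\|z_\bot\|_0^2$. We use it for scalar functions as well.

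\begin{lemma}\label{solve}
If $\eta$ is small, then for $z\in\cW$ equation \eqref{G} has a unique solution $b(z)$ with $\|b\|_0\le\eta$. It is real for real $z$, and
$$
b=O_2,\qquad \nabla b_j=\Pi_\bot C_jz_\bot+O_2\quad\text{with }C_j\in OP^{-2}(\cW).
$$
\end{lemma}

\begin{proof}
We have $\|G\|_0\lesssim\|v\|_0^2$ and $\|d_bG\|\lesssim\|v\|_0$. So for small $\eta$, $G(z,\cdot)$ maps the ball $\|b\|_0\le\eta$ to itself and $\|d_bG\|\le\frac12$. The iterates starting at $0$ are holomorphic in $z$, are real for real $z$, and converge uniformly. From $\|b\|_0\lesssim\|b\|_0^2+\|z_\bot\|_0^2$ we get $b=O_2$.

Next, $db=(\Id-d_bG)^{-1}d_zG$, and the entries of the finite matrix $(\Id-d_bG)^{-1}$ are bounded holomorphic functions on $\cW$. Since $B_j$ is symmetric,
$$
\nabla_zG_{-j}=\pi\ii j\,\Pi_\bot B_jv+\tfrac{\pi\ii j}2\sum_{k\in S}\langle(\partial_kB_j)v,v\rangle e_{-k}=\pi\ii j\,\Pi_\bot B_jz_\bot+O_2 .
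$$
Thus each $C_j$ is a linear combination of the $B_k$ with bounded holomorphic coefficients.
\end{proof}

For a scalar function $f(z,b)$, the chain rule now reads
\begin{equation}\label{chain}
\nabla\big(f(z,b(z))\big)=\nabla_{z_\bot}f+\sum_{j\in S}(\partial_{z_j}f)\,e_{-j}+\sum_{j\in S}(\partial_{b_j}f)\,(\Pi_\bot C_jz_\bot+O_2).
\end{equation}
With $b=b(z)$ we define
\begin{equation}\label{Psi}
\Psi(z)=F(\zeta)+D(\zeta)v,\qquad z\in\cW .
\end{equation}

\begin{proposition}\label{canonical}
The map $\Psi$ is canonical.
\end{proposition}

\begin{proof}
Let $z$ be real, and let $d_1,d_2$ denote differentiation of functions of $z$ in two constant directions. Then $d_i\Psi=D\,d_i(\zeta+v)+(d_iD)v$, where $(d_iD)v=d^2F[d_i\zeta,v]$. Expand $\Lambda[d_1\Psi,d_2\Psi]$. The operator $D$ preserves $\Lambda$, and the two terms $\pm Q[d_1\zeta,v,d_2\zeta]$ cancel by Lemma \ref{Q}. What remains is
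\begin{equation}\label{pull}
\Lambda[d_1(\zeta+v),d_2(\zeta+v)]+Q[d_1v,v,d_2\zeta]-Q[d_2v,v,d_1\zeta]+\Lambda[(d_1D)v,(d_2D)v].
\end{equation}
Since $\zeta+v=(\zeta+b)+z_\bot$ and $z=(\zeta-b)+z_\bot$, the first term equals
$$
\Lambda[d_1z,d_2z]-2\big(d_1(\Lambda[d_2\zeta,b])-d_2(\Lambda[d_1\zeta,b])\big).
$$
Differentiating $Q[v,v,d_2\zeta]=\Lambda[Dv,(d_2D)v]$ gives
$$
d_1\big(Q[v,v,d_2\zeta]\big)=2Q[d_1v,v,d_2\zeta]+\Lambda[(d_1D)v,(d_2D)v]+\Lambda[Dv,(d_1d_2D)v].
$$
So the other three terms of \eqref{pull} add up to $\frac12d_1(Q[v,v,d_2\zeta])-\frac12d_2(Q[v,v,d_1\zeta])$. Altogether,
$$
\Lambda[d_1\Psi,d_2\Psi]-\Lambda[d_1z,d_2z]=\tfrac12(d_1\alpha_2-d_2\alpha_1),\qquad
\alpha_i=Q[v,v,d_i\zeta]-4\Lambda[d_i\zeta,b].
$$
By \eqref{b}, the functions $\alpha_1$ and $\alpha_2$ vanish identically.
\end{proof}

\begin{proposition}\label{expansions}
In the variables $z$, the expansions of {\rm(AE1)} and {\rm(AE2)} hold on $\cW$. The coefficients are holomorphic on $\cW$ and the remainders on $\cW\cap H^s$. On these sets they satisfy the bounds of {\rm(Est1)} and {\rm(Est2)} that involve no derivatives. Moreover, $d\Psi(z)$ and $d\Psi(z)^t$ are bounded on $H^1_0$ for all $z\in\cW$.
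\end{proposition}

\begin{proof}
Since $b=O_2$, Theorem \ref{D} gives
\begin{equation}\label{ae1}
\Psi(z)=F(z_S)+Dz_\bot+O_2,\qquad D-\Id\in OP^{-1}(\cW).
\end{equation}
Take for $a_k^\Psi$ the coefficients of $D$. The remainder is then $\lesssim\|z_\bot\|_s$ in $H^{s+N+1}$. In particular, $\Psi-{\rm id}:\cW\cap H^s\to H^{s+1}$ is holomorphic. The case $s=0$ shows that $d\Psi(z)$ is bounded on $H_0^1$.

Next apply \eqref{chain} to $f=\langle F(\zeta)+Dv,\hq\rangle$. This gives
\begin{equation}\label{ae2}
d\Psi(z)^t[\hq]=\Pi_\bot D^t\hq+\sum_{j\in S}\langle g_j,\hq\rangle e_{-j}+\sum_{j\in S}\langle g_j+De_j,\hq\rangle(\Pi_\bot C_jz_\bot+O_2),
\end{equation}
where $g_j=De_j+(\partial_jD)v$ is bounded and holomorphic from $\cW$ to $L^2$. As $C_jz_\bot\in H^2$, this operator is bounded on $H^1_0$. Take for $a_k^{d\Psi^t}$ the coefficients of $D^t$, so that $a_1^{d\Psi^t}=-a_1^\Psi$ by Lemma \ref{pdo}. Take for $\cA_k^{d\Psi^t}[\hq]$ the coefficients of $\sum_j\langle g_j+De_j,\hq\rangle C_j$. In $H^{s+N+1}$, the remainder coming from $D^t$ is $\lesssim\|\hq\|_s$, and all other remaining terms are $\lesssim\|\hq\|_0(1+\|z_\bot\|_s)$.
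\end{proof}

\begin{lemma}\label{diffeo}
Let $\cV$ be the set of real $z$ with $z_S\in U_{\eta'}$ and $\|z_\bot\|_0<\eta'$. If $\eta'\le\eta/2$ is small, then for every $s$ the map $\Psi$ is a real analytic diffeomorphism of $\cV^s$ onto an open subset of $H^s_0$.
\end{lemma}

\begin{proof}
For $z_\bot=0$ we have $b=0$ and $db=0$, hence $\Psi=F$ and $d\Psi=dF$. So on the compact set $\cK$, the map $\Psi$ is injective and $d\Psi$ is invertible on $L^2_0$. By the inverse function theorem and compactness, both properties hold on $\cV$ if $\eta'$ is small. For $z\in\cV^s$, the operator $d\Psi(z)-\Id$ maps $H^s_0$ boundedly to $H_0^{s+1}$, so it is compact on $H^s_0$. Being injective, $d\Psi(z)$ is therefore invertible on $H^s_0$, and the inverse function theorem applies in that space.
\end{proof}

\section{The transformed KdV Hamiltonian}\label{sec:H}

Write $H=H^{kdv}$ and $K=H\circ F$. For $\zeta\in h_S$ with actions $I_S$, let $\Omega(\zeta)$ multiply $e_{\pm n}$ by $\Omega_n^{kdv}(I_S,0)$ for $n\in S_+^\bot$ and annihilate the other modes. Since $K$ depends only on the actions $z_nz_{-n}/(2\pi n)$, we have for $u\in H^1_0$
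\begin{equation}\label{K}
dK(\zeta)[u]=\Lambda[X,u],\qquad d^2K(\zeta)[u,u]=d^2K(\zeta)[u_S,u_S]+\langle\Omega(\zeta)u_\bot,u_\bot\rangle,
\end{equation}
where $X=\partial_x\nabla K(\zeta)$ belongs to $h_S$.

\begin{lemma}\label{hessian}
For $\zeta\in h_S$ and $u\in H^1_0$,
\begin{equation}\label{hess}
d^2K(\zeta)[u,u]=d^2H(F(\zeta))[Du,Du]+Q[u,u,X].
\end{equation}
Furthermore, $\partial_j\Omega\in OP^0(U)$ for $j\in S$.
\end{lemma}

\begin{proof}
We have $dH(F(\zeta))[Du]=\Lambda[X,u]=\Lambda[DX,Du]$, and $D$ maps $H^1_0$ onto itself. Hence $dH(F(\zeta))\big[d^2F[u,u]\big]=Q[X,u,u]$, and \eqref{hess} is the chain rule. Restricting \eqref{hess} to $h^1_\bot$ gives
$$
\Omega(\zeta)=\Pi_\bot\Big(D^t\big(-\partial_x^2+6F(\zeta)\big)D+\sum_{j\in S}X_jB_j\Big)\Pi_\bot .
$$
Modulo $OP^{-2}$ we have $D=\Id+c_1\partial_x^{-1}$ and $D^t=\Id-c_1\partial_x^{-1}$. So the terms of order one cancel, and $\Omega+\partial_x^2\Pi_\bot\in OP^0(U_{r'})$ for every $r'<2r$. Now differentiate in $\zeta$.
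\end{proof}

\begin{theorem}\label{normalform}
On $\cV^1$ one has $H(\Psi(z))=K(z_S)+\frac12\langle\Omega(z_S)z_\bot,z_\bot\rangle+\cP(z)$, where
\begin{equation}\label{P}
\cP=\int_0^1(Dv)^3dx+\frac12\big\langle(\Omega(\zeta)-\Omega(z_S))z_\bot,z_\bot\big\rangle+\frac12\int_0^1(1-t)^2d^3K(\zeta-tb)[b,b,b]\,dt .
\end{equation}
This function is holomorphic on $\cW\cap H^1$, and $|\cP|\lesssim\|z_\bot\|_1\|z_\bot\|_0^2$. In the variables $z$, its gradient has the expansion of {\rm(AE3)}. The coefficients are holomorphic on $\cW\cap H^{s+\sigma_N}$, the remainder is holomorphic on $\cW\cap H^{s\vee\sigma_N}$, and on these sets
\begin{equation}\label{Pbounds}
\|a_k^{\nabla\cP}\|_s\lesssim\|z_\bot\|_{s+N},\qquad\|\cR_N^{\nabla\cP}\|_{s+N+1}\lesssim\|z_\bot\|_{N+2}\|z_\bot\|_s .
\end{equation}
\end{theorem}

\begin{proof}
{\em The formula.} Equation \eqref{b} with $\widehat\zeta=X$ gives $Q[v,v,X]=4\,dK(\zeta)[b]$. Expand the cubic polynomial $H$ at $F(\zeta)$ and use \eqref{hess} and \eqref{K}:
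\begin{align*}
H(F(\zeta)+Dv)&=K(\zeta)+dK(\zeta)[b]+\tfrac12d^2K(\zeta)[v,v]-\tfrac12Q[v,v,X]+\int_0^1(Dv)^3dx\\
&=K(\zeta)-dK(\zeta)[b]+\tfrac12d^2K(\zeta)[b,b]+\tfrac12\langle\Omega(\zeta)z_\bot,z_\bot\rangle+\int_0^1(Dv)^3dx .
\end{align*}
The first three terms of the last line form the second order Taylor polynomial of $K(\zeta-b)=K(z_S)$. This proves \eqref{P}. By Lemma \ref{hessian},
\begin{equation}\label{dOmega}
\Omega(\zeta)-\Omega(z_S)=\sum_{j\in S}b_j\int_0^1\partial_j\Omega(z_S+tb)\,dt,
\end{equation}
where the integrals belong to $OP^0(\cW)$. So the last two terms of \eqref{P} are holomorphic on $\cW$ and are $O(\|z_\bot\|_0^4)$. The first is holomorphic on $\cW\cap H^1$ and is bounded by $\|Dv\|_{L^\infty}\|Dv\|_0^2\lesssim\|z_\bot\|_1\|z_\bot\|_0^2$.

\smallskip\noindent
{\em The gradient.} Let $f(z,b)$ be the right side of \eqref{P}. At $b=b(z)$, the derivatives $\partial_{z_j}f$ and $\partial_{b_j}f$, $j\in S$, are $O_2$. For the last two terms of $f$ this follows from Lemma \ref{hessian} and $b=O_2$. For the first term, the derivatives are the integrals of $3(Dv)^2$ against $(\partial_jD)v$ and $(\partial_jD)v+De_j$, which are bounded holomorphic maps $\cW\to H^1\subset L^\infty$. Furthermore,
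\begin{gather*}
\nabla_{z_\bot}f=3\Pi_\bot D^t(Dv)^2+(\Omega(\zeta)-\Omega(z_S))z_\bot,\\
(Dv)^2=u^2+2\sum_{j\in S}b_j(De_j)\,Dz_\bot+O_2,\qquad u:=Dz_\bot .
\end{gather*}
Hence \eqref{chain} and \eqref{dOmega} give
$$
\nabla\cP=\Pi_\bot\Big(3D^tu^2+\sum_i\phi_iA_iz_\bot\Big)+O_2,
$$
with finitely many scalars $\phi_i=O_2$ and operators $A_i\in OP^0(\cW)$. Paramultiplication by a constant is ordinary multiplication, so
$$
\nabla\cP=\Pi_\bot\Big(6D^tT_uD+\sum_iA_iT_{\phi_i}\Big)z_\bot+3\Pi_\bot D^t(u^2-2T_uu)+O_2 .
$$
Apply Lemma \ref{para}(ii) to the operators in the first term and Lemma \ref{para}(i) to the second term. Since $\|u\|_s+|\phi_i|\lesssim\|z_\bot\|_s$ for every $s$, we obtain the expansion, its holomorphy, and \eqref{Pbounds}.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{tame}}\label{sec:summary}

{\em Proof of Theorem \ref{main} and its Addendum.}
By Proposition \ref{rev}, $F$ commutes with $S_{rev}$. The reflection changes the sign of $\Lambda$. So it changes the sign of both sides of \eqref{b} when applied to $z$, $b$ and $\widehat\zeta$. By uniqueness, $b(S_{rev}z)=S_{rev}b(z)$, and thus $\Psi$ commutes with $S_{rev}$. The sets $\cV$ and $\cW$, the Hamiltonian $H^{kdv}$ and the actions are invariant. Hence so are $\mathcal H$ and $\cP$. Since $S_{rev}$ is orthogonal, $\nabla\cP$ and $(z,\hq)\mapsto d\Psi(z)^t[\hq]$ commute with it.

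The reflection respects $\Pi_\bot$, products and paraproducts, and $S_{rev}\partial_x^{-k}=(-1)^k\partial_x^{-k}S_{rev}$. Therefore the expansions of Proposition \ref{expansions} and Theorem \ref{normalform} remain valid, with the same bounds, if we replace
$$
a_k(z)\ \text{ by }\ (-1)^kS_{rev}a_k(S_{rev}z),\qquad \cR_N(z)\ \text{ by }\ S_{rev}\cR_N(S_{rev}z),
$$
and likewise for the terms depending on $\hq$, where $\hq$ is reflected too. Averaging the two versions gives the symmetries of the Addendum. Averaging in the same way with respect to complex conjugation makes all terms real for real arguments. Both operations preserve $a_1^{d\Psi^t}=-a_1^\Psi$.

It remains to pass to the variables $\fx$. The map $\Xi:(\theta_S,I_S)\mapsto z_S$ of \eqref{aa} is canonical, real analytic and compatible with the reflections. By compactness there is $0<\kappa<1$ such that the closed complex $E_0$-ball of radius $\kappa$ about any point of $\cV$ is mapped holomorphically into $\cW$, with $d\Xi$ uniformly bounded. The change of variables multiplies the $h_S$-components of $d\Psi^t[\hq]$ and $\nabla\cP$ by the matrix $d\Xi^t$. These components belong to the remainders, so the expansions and their bounds hold on these balls. All assertions now follow from Propositions \ref{canonical} and \ref{expansions}, Lemma \ref{diffeo} and Theorem \ref{normalform}.
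\hfill$\square$

\medskip\noindent
{\em Proof of Theorem \ref{tame}.}
The bounds without derivatives have been proved on the complex balls just described. For suitable $0\le\sigma\le s'$, each of them gives
$$
\|f\|\le C_0+C_1\|z_\bot\|_{s'}\qquad\text{wherever }\|z_\bot\|_\sigma\le2,
$$
for a map $f$ which is holomorphic in the topology of $E_{s'}$. Here $\sigma=0$ in (Est1) and (Est2), with $\hq$ fixed, and $\sigma=\sigma_N$ in (Est3). Let $\fx\in\cV^{s'}$ and $\|z_\bot\|_\sigma\le1$; the latter is automatic for $\sigma=0$. Cauchy's inequality for $f(\fx+\sum_jt_j\hx_j)$ on the polydisc $|t_j|\le\kappa/(l\|\hx_j\|_\sigma)$ gives
$$
\|d^lf\|\lesssim\Gamma_\sigma\Big(C_0+C_1\|z_\bot\|_{s'}+C_1\sum_j\frac{\|\hx_j\|_{s'}}{\|\hx_j\|_\sigma}\Big)=C_0\Gamma_\sigma+C_1\Gamma_{s',\sigma}.
$$
This proves every estimate but the last one of (Est3). For that one, apply Cauchy's inequality and \eqref{Pbounds} to $\cR_N^{\nabla\cP}(\fx+t\hx)$ on the disc $|t|\le\kappa\|z_\bot\|_\sigma/\|\hx\|_\sigma$. The case $z_\bot=0$ follows by continuity.
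\hfill$\square$

\appendix

\section{Birkhoff map}\label{app:birkhoff}

For real $q\in L^2_0$, let $y_1,y_2$ solve $-y''+qy=\lambda y$ with $(y,y')=(1,0)$ and $(0,1)$ at $x=0$. Put
$$
m_j=y_j(1),\qquad m_j'=y_j'(1),\qquad\Delta=m_1+m_2',\qquad\delta=m_1-m_2' .
$$
These functions are analytic in $(\lambda,q)$, and the Wronskian identity gives $\Delta^2-4=\delta^2+4m_2m_1'$. The roots of $\Delta^2-4$ are the periodic and antiperiodic eigenvalues $\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\cdots$. The roots of $m_2$ are the Dirichlet eigenvalues $\mu_k\in[\lambda_k^-,\lambda_k^+]$. Let $\tau_k$ and $\gamma_k$ be the midpoint and the length of this $k$th gap. We use the following facts from \cite{KP} (Sections 6--11 and Appendices B, D, E).

\begin{description}
\item[\rm(B1)] $\Psi^{kdv}$ is a canonical, real analytic diffeomorphism of each $H^s_0$. The function $H^{kdv}\circ\Psi^{kdv}$ on $H^1_0$ is a real analytic function of the actions. Moreover $\frac12\|q\|_0^2=\sum_n2\pi nI_n$, that is, $\|\Psi^{kdv}(z)\|_0=\|z\|_0$.

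\item[\rm(B2)] $\lambda_n^\pm=n^2\pi^2+O(1)$, uniformly on bounded sets of potentials. The $\mu_k$ and the simple roots of $\Delta^2-4$ are real analytic in $q$, and
$$
m_2=\prod_{k\ge1}\frac{\mu_k-\lambda}{\pi^2k^2},\qquad
\Delta^2-4=4(\lambda_0-\lambda)\prod_{k\ge1}\frac{(\lambda_k^--\lambda)(\lambda_k^+-\lambda)}{\pi^4k^4}.
$$

\item[\rm(B3)] The action $I_n$ is determined by $\Delta$ and vanishes if and only if $\gamma_n=0$. There are entire functions
$$
\psi_n(\lambda)=\frac2{\pi n}\prod_{k\ne n}\frac{\sigma_k^n-\lambda}{\pi^2k^2},\qquad\sigma_k^n\in[\lambda_k^-,\lambda_k^+],
$$
determined by $\Delta$, such that the integral of $\psi_n/\sqrt{\Delta^2-4}$ over an open $k$th gap is $0$ for $k\ne n$ and $\pm\pi$ for $k=n$. Put
$$
\beta_k^n=\int_{\lambda_k^-}^{\mu_k}\frac{\psi_n\,d\lambda}{\sqrt{\Delta^2-4}},\qquad\beta_n=\sum_{k\ne n}\beta_k^n,
$$
where the root has the sign of $\delta(\mu_k)$, and $\beta_k^n=0$ if $\gamma_k=0$. If $\gamma_n\ne0$, then $\theta_n=\beta_n^n+\beta_n$ modulo $2\pi$.

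\item[\rm(B4)] (\cite[Theorems 7.3, 9.5, 9.7]{KP}.) Let $q$ be a finite gap potential with $\gamma_n=0$. Let $f_n$ be the solution of $-y''+qy=\tau_ny$ whose real and imaginary parts are orthonormal in $L^2[0,1]$ and which satisfies $f_n(0)>0$ and ${\rm Im}\,f_n'(0)>0$. Then $\nabla z_{-n}(q)$ is a positive multiple of $e^{\ii\beta_n}f_n^2$.
\end{description}

\section{Floquet solutions}\label{app:floquet}

Here we prove the statement about $w_n(\zeta)=(D(\zeta)e_n)(0)$ used in Theorem \ref{D}.

\begin{proposition}\label{floquet}
There are $r>0$, $n_0\ge1$ and a bounded holomorphic function $w$ on $U_r\times\{|\e|<2/n_0\}$ such that $w(\zeta,0)=1$, and $w_n(\zeta)=w(\zeta,1/n)$ for real $\zeta\in U_r$ and $|n|\ge n_0$.
\end{proposition}

\begin{proof}
Let $q=F(\zeta)$, with $\zeta$ in a compact neighbourhood of $\cK$ in $\mathcal M_S^o$. The open gaps of $q$ are those with index in $S_+$. The parameters below are real, analyticity is joint in all variables including $\zeta$, and ``large'' and ``small'' are uniform in $\zeta$.

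\smallskip\noindent
{\em Step 1: exact solutions.} Define
\begin{gather*}
P(x,\lambda)=\prod_{k\in S_+}(\lambda-\mu_k(q^x)),\qquad
R(\lambda)=(\lambda-\lambda_0)\prod_{k\in S_+}(\lambda-\lambda_k^-)(\lambda-\lambda_k^+),\\
Z(\lambda)=\prod_{k\in S_+}\frac{-1}{\pi^2k^2}\prod_{k\in S_+^\bot}\frac{\tau_k-\lambda}{\pi^2k^2}.
\end{gather*}
Since $q^x=F(\zeta^x)$, the polynomials $P$ and $R$ have analytic coefficients. Translations preserve $\Delta$, so (B2) gives $m_2(\lambda,q^x)=ZP$ and $\Delta^2-4=-4Z^2R$. In particular, $Z$ is analytic. On the other hand,
$$
m(x):=m_2(\lambda,q^x)=y_1(x)y_2(x+1)-y_2(x)y_1(x+1)=m_2y_1(x)^2-\delta y_1(x)y_2(x)-m_1'y_2(x)^2 .
$$
This quadratic form has discriminant $\Delta^2-4$. So $m$ is a product of two solutions whose Wronskian has square $\Delta^2-4$, which gives $m_x^2-2mm_{xx}+4(q-\lambda)m^2=\Delta^2-4$. Dividing by $Z^2$ we get the polynomial identity
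$$
2PP_{xx}-P_x^2+4(\lambda-q)P^2=4R .
$$
For large $\lambda>0$ it says that
$$
f(x,\lambda)=p(x,\lambda)^{-1/2}\exp\Big(\ii\int_0^xp(y,\lambda)\,dy\Big),\qquad p=\sqrt R/P>0,
$$
solves $-f''+qf=\lambda f$.

\smallskip\noindent
{\em Step 2: the closed gaps.} With $t=1/\lambda$ we have $p=t^{-1/2}\widetilde p(x,t)$, where $\widetilde p$ is analytic near $t=0$ and $\widetilde p(x,0)=1$. For small $\e>0$, the equation $\int_0^1p\,dx=\pi/\e$ reads
$$
\pi^2t=\e^2\Big(\int_0^1\widetilde p(x,t)\,dx\Big)^2 .
$$
By the implicit function theorem it has a solution $t(\e)=(\e/\pi)^2(1+O(\e^2))$, analytic and even in $\e$ near $0$. For $\e=1/n$ and $\lambda=1/t(\e)=n^2\pi^2+O(1)$ we have $f(x+1)=(-1)^nf(x)$. So $\lambda$ is a periodic or antiperiodic eigenvalue, and by (B2) it equals $\tau_n$ for large $n$. Thus
$$
p(x,\tau_n)=n\pi\rho(x,1/n),\qquad \rho(x,\e):=\widetilde p(x,t(\e))\Big/\int_0^1\widetilde p(y,t(\e))\,dy,
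$$
where $\rho$ is analytic, even in $\e$, and $\rho(x,0)=1$.

The function $f_xf_\lambda-ff_{x\lambda}$ has $x$-derivative $f^2$, and it is multiplied by $\exp(2\ii\int_0^1p\,dx)$ under $x\mapsto x+1$. Hence $\int_0^1f^2dx=0$ at $\lambda=\tau_n$, that is, ${\rm Re}\,f$ and ${\rm Im}\,f$ are orthogonal and have equal norms. As $f(0)>0$ and ${\rm Im}\,f'(0)>0$, the solution $f$ is a positive multiple of $f_n$. By (B4),
$$
V:=\nabla z_{-n}=c\,e^{\ii\beta_n}\rho^{-1}\exp\Big(2\pi\ii n\int_0^x\rho\,dy\Big),\qquad c>0 .
$$
Since $F$ is canonical, $De_n=(2\pi\ii n)^{-1}V_x$ and $\langle\overline V,V_x\rangle=\{z_n,z_{-n}\}=2\pi\ii n$. The second identity gives $c^2\int_0^1\rho^{-1}dx=1$. The first then gives, with $\e=1/n$,
\begin{equation}\label{w}
w_n=e^{\ii\beta_n}\Big(\int_0^1\rho^{-1}dx\Big)^{-1/2}\Big(1+\frac{\e}{2\pi\ii}\,\partial_x(\rho^{-1})\big|_{x=0}\Big).
\end{equation}

\noindent
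{\em Step 3: the phase.} Let $k\in S_+$ and let $n$ be large. By (B3),
$$
\psi_n=\frac{2\pi n\,Z\,\Sigma_n}{\tau_n-\lambda},\qquad\Sigma_n(\lambda)=\prod_{j\in S_+}(\lambda-\sigma_j^n).
$$
On the closed $k$th gap, $Z$ does not vanish and $R_k=R/((\lambda-\lambda_k^-)(\lambda-\lambda_k^+))$ is positive. Substitute $\lambda=\tau_k-\frac12\gamma_k\cos\varphi$, so that $\Delta^2-4=\gamma_k^2Z^2R_k\sin^2\varphi$. As $\delta^2=\Delta^2-4$ at $\mu_k$, the formulas
$$
\cos\varphi_k=\frac{2(\tau_k-\mu_k)}{\gamma_k},\qquad\sin\varphi_k=\frac{\delta}{\gamma_k|Z|\sqrt{R_k}}\Big|_{\lambda=\mu_k}
$$
define an analytic function $\varphi_k(\zeta)\in\R/2\pi\Z$. Then
\begin{equation}\label{beta}
\beta_k^n=\pm\,n\pi t\int_0^{\varphi_k}\frac{\Sigma(\lambda)\,d\varphi}{(1-t\lambda)\sqrt{R_k(\lambda)}}\qquad\text{for }t=1/\tau_n,\ \Sigma=\Sigma_n,
\end{equation}
where $\pm$ is the sign of $Z$ on the gap. By (B3), the same integral over $[0,2\pi]$ vanishes for every $k\in S_+$.

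For arbitrary small $t$, regard these vanishing conditions as a square linear system for the lower coefficients of a monic polynomial $\Sigma$ of degree $|S_+|$. A real solution of the homogeneous system has degree less than $|S_+|$ and a root in each of the $|S_+|$ open gaps, so it is zero. By Cramer's rule the system has a unique solution, analytic in $(\zeta,t)$, and this solution equals $\Sigma_n$ at $t=1/\tau_n$. Summing \eqref{beta} over $k$ we find $\beta_n=n\pi tY(\zeta,t)$ at $t=1/\tau_n$, with $Y$ analytic near $t=0$ and independent of $n$. Thus $\beta_n$ is the value at $\e=1/n$ of $\pi\e^{-1}t(\e)Y(\zeta,t(\e))$, which is real, analytic and odd in $\e$.

Consequently the right side of \eqref{w} is the value at $\e=1/n$ of an analytic function $w(\zeta,\e)$ with $w(\zeta,0)=1$ and $w(\zeta,-\e)=\overline{w(\zeta,\e)}$. Since $w_{-n}=\overline{w_n}$, this covers negative indices too. By compactness, $w$ is bounded and holomorphic on a complex neighbourhood of $\cK\times\{0\}$.
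\end{proof}

\section{Reversibility}\label{app:rev}

\begin{proposition}\label{rev}
$\Psi^{kdv}$ commutes with $S_{rev}$.
\end{proposition}

\begin{proof}
The fundamental solutions for $S_{rev}q$ are $y_1(-x)$ and $-y_2(-x)$, and the fundamental matrix of $q$ at $x=-1$ is the inverse of the one at $x=1$. So the reflection fixes $m_2$ and exchanges $m_1$ and $m_2'$. It therefore preserves $\Delta$ and the $\mu_k$, and changes the sign of $\delta$. By (B3) it preserves $I_n$ and changes the sign of $\theta_n$. By \eqref{aa}, $z_n(S_{rev}q)=z_{-n}(q)$.
\end{proof}

\section{Pseudodifferential and paradifferential calculus}\label{app:calculus}

In this appendix, negative powers of $0$ are read as $0$, and $0^0=1$.

\begin{lemma}\label{pdo}
Let $A\in OP^m(W)$ and $A'\in OP^{m'}(W)$ have leading coefficients $c$ and $c'$. Then $AA'\in OP^{m+m'}(W)$ and $A^t\in OP^m(W)$, with leading coefficients $cc'$ and $(-1)^mc$.
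\end{lemma}

\begin{proof}
Since $(c\,\partial_x^{-j})^t=(-1)^j\partial_x^{-j}\circ c$, it suffices to expand $\partial_x^{-j}\circ c$ for smooth $c$. For $j\le0$ use Leibniz' rule. For $j\ge1$ and $n,p\in\Z$,
$$
(n+p)^{-j}=\sum_{0\le\nu\le N-j}\binom{-j}{\nu}p^\nu n^{-j-\nu}+O\big(\langle p\rangle^{N+1}\langle n\rangle^{-N-1}\big).
$$
This is Taylor's formula if $2|p|<|n|$; otherwise each term separately obeys the bound. By Young's inequality, $\partial_x^{-j}\circ c-\sum_\nu\binom{-j}\nu(\partial_x^\nu c)\partial_x^{-j-\nu}$ maps $H^s$ to $H^{s+N+1}$ for all $s\in\Z$. It is linear in $c$ and bounded by a Sobolev norm of $c$, so holomorphy in the parameter is preserved.
\end{proof}

Fix $0<\e_1<\e_2<1$ and a bounded, real, even function $\chi$ on $\R^2$ with $\chi(m,n)=1$ for $|m|\le\e_1(1+|n|)$ and $\chi(m,n)=0$ for $|m|\ge\e_2(1+|n|)$. Every cut-off admitted in \cite{KM} is of this kind. The paraproduct is
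$$
T_cu=\sum_{m,n\in\Z}\chi(m,n)\,c_mu_n\,e_{m+n}.
$$

\begin{lemma}\label{para}
Let $s,N\ge0$.

\noindent
(i) $\|T_cu\|_s\lesssim\|c\|_1\|u\|_s$ and $\|u^2-2T_uu\|_{s+N+1}\lesssim\|u\|_{N+2}\|u\|_s$.

\noindent
(ii) If $A,A'\in OP^0(W)$, then
$$
AT_cA'u=\sum_{k=0}^NT_{L_kc}\,\partial_x^{-k}u+\cR[c,u].
$$
Here the linear maps $L_k:H^{s+N}\to H^s$ and the bilinear map $\cR:H^{N+2}\times H^s\to H^{s+N+1}$ do not depend on $s$, and are bounded and holomorphic on $W$ in the operator norm.
\end{lemma}

\begin{proof}
We use Young's inequality together with $\sum_m\langle m\rangle^{k}|c_m|\lesssim\|c\|_{k+1}$.

(i) On the support of $\chi$ we have $\langle m+n\rangle\lesssim\langle n\rangle$, which gives the first estimate. The multiplier of $u^2-2T_uu$ is $1-\chi(m,n)-\chi(n,m)$. On its support $\langle m\rangle$ and $\langle n\rangle$ are comparable, so $\langle m+n\rangle^{s+N+1}\lesssim\langle m\rangle^{N+1}\langle n\rangle^s$. This gives the second estimate.

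(ii) By (i), the remainders of $A$ and $A'$ contribute only to $\cR$. So let $A=f\partial_x^{-j}$ and $A'=g\partial_x^{-k}$, with $f,g$ smooth and $j,k\ge0$. The operator
$$
f\partial_x^{-j}T_c\,g\partial_x^{-k}-\sum_{0\le\nu\le N-j-k}\binom{-j}\nu T_{f\partial_x^\nu(cg)}\partial_x^{-j-k-\nu}
$$
maps $e_n$ to $(2\pi\ii)^{-j-k}\sum_{p,m,p'}M\,f_pc_mg_{p'}\,e_{n+p+m+p'}$, where
$$
M=\chi(m,n+p')(n+m+p')^{-j}n^{-k}-\chi(p+m+p',n)\sum_\nu\binom{-j}\nu(m+p')^\nu n^{-j-k-\nu}.
$$
Let $\vartheta=(1+|p|+|m|+|p'|)/\langle n\rangle$. If $\vartheta$ is below a small constant, both cut-offs equal $1$, and Taylor's formula gives $|M|\lesssim\vartheta^{N+1}$. Otherwise each term of $M$ obeys this bound. If $M\ne0$, one of the cut-offs is nonzero, so $\langle n+p+m+p'\rangle\lesssim\langle p\rangle\langle p'\rangle\langle n\rangle$. Hence
$$
\langle n+p+m+p'\rangle^{s+N+1}|M|\lesssim\big(\langle p\rangle\langle p'\rangle\big)^{s+2N+2}\langle m\rangle^{N+1}\langle n\rangle^s .
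$$
The operator therefore has norm $\lesssim\|f\|_{s+2N+3}\|g\|_{s+2N+3}\|c\|_{N+2}$ in $\mathcal B(H^s,H^{s+N+1})$. All expressions are bilinear in $(f,g)$, which gives the holomorphy.
\end{proof}

\end{document}
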